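\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fn{{\mathfrak n}}
\def\be{\overline e}
\def\QF{{\rm QF}}
\def\Vol{{\rm Vol}}
\def\covol{{\rm covol}}
\def\ini{{\rm in}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{The Minkowski equality beyond $m_R$-primary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a standard graded algebra over a Noetherian local ring $R$. We prove a Minkowski inequality for the multiplicities of arbitrary graded families of finite colength submodules of $S$, and we find all cases of equality. The exponent is the codimension of the closed fiber of ${\rm Proj}(S)$, and it is best possible for every $S$. The case $S=R[t]$ is Cutkosky's extension to filtrations of the theorem of Teissier, Rees and Sharp, and Katz. The case of a Rees algebra gives a Minkowski theorem for ideals which are not $m_R$-primary, whose exponent is determined by the analytic spread. We also prove a Minkowski inequality for the epsilon multiplicity, with optimal exponent and with its case of equality.
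\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $R$ be a $d$-dimensional Noetherian local ring with maximal ideal $m_R$. The Minkowski inequality
$$
e(IJ)^{\frac1d}\le e(I)^{\frac1d}+e(J)^{\frac1d}
$$
for $m_R$-primary ideals is due to Teissier \cite{T1} and Rees and Sharp \cite{RS}. When $R$ is formally equidimensional and $d\ge2$, equality holds exactly when $\overline{I^a}=\overline{J^b}$ for some positive integers $a$ and $b$. This is the theorem of Teissier \cite{T2}, Rees and Sharp \cite{RS} and Katz \cite{Ka}.

The inequality was extended to filtrations by Musta\c{t}\u{a} \cite{Mus} and, in general form, by Cutkosky, Sarkar and Srinivasan \cite{CSS}. Cutkosky \cite[Theorem 1.6]{C3} extended the description of equality to bounded filtrations of an analytically irreducible or excellent local domain. Blum, Liu and Qi \cite{BLQ} removed boundedness in the analytically irreducible case, using a saturation defined by divisorial valuations. The most general statement of this kind is the following.

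\begin{Theorem}\label{TheoremC}(Cutkosky, \cite[Theorem 1.16]{C4})
Suppose that $d\ge 2$ and that $\cI$ and $\cJ$ are graded families of $m_R$-primary ideals. Then $e(\cI\cJ)^{\frac1d}=e(\cI)^{\frac1d}+e(\cJ)^{\frac1d}$ if and only if $e(\cJ)^{\frac1d}v(\cI)=e(\cI)^{\frac1d}v(\cJ)$ for all $m_R$-valuations $v$.
\end{Theorem}

The theorem on bounded filtrations is a consequence \cite[Theorem 1.14]{C4}. In all of these results the ideals are $m_R$-primary. Multiplicity itself is defined much more widely: for pairs of ideals $I\subset K$ with $K/I$ of finite length (Amao \cite{Am}, Rees \cite{R1}), for modules (Buchsbaum and Rim \cite{BR}), and for submodules of a graded algebra (Kirby and Rees \cite{KR}, Kleiman and Thorup \cite{KT}). The classical Minkowski inequalities do not carry over unchanged; counterexamples for modules are given by Jorge P\'erez \cite{JP}. In this paper we find the correct inequality for an arbitrary standard graded algebra and extend Theorem \ref{TheoremC} to it.

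\subsection{Graded families in a graded algebra}\label{SubSecDef}
Let $S=\bigoplus_{n\ge0}S_n$ be a standard graded $R$-algebra, $N=\dim{\rm Proj}(S)$ and $\hat S=S\otimes_R\hat R$. Let $P_1,\ldots,P_k$ be the minimal primes of $\hat S$ which do not contain $\hat S_1$ and satisfy $\dim\hat S/P_i=N+1$. We call the normalizations $S^i$ of the rings $\hat S/P_i$ the components of $S$. Each $S^i$ is a graded domain, and $S^i_0$ is a complete local domain. Set
$$
\delta=\min_i\left(N+1-\dim S^i/m_RS^i\right).
$$
This is the codimension of the closed fiber in the components of ${\rm Proj}(S)$, and $\delta\le\dim S^i_0$ for all $i$. We always assume that $\delta\ge1$, that is, that no component lies inside the closed fiber.

\begin{Definition}
A graded family of degree $p\ge1$ in $S$ is a sequence $\cM=\{M_n\}_{n\in\NN}$ of $S_0$-submodules $M_n\subset S_{pn}$ of finite colength, with $M_0=S_0$ and $M_iM_j\subset M_{i+j}$. If $\cL$ and $\cM$ have degrees $p$ and $q$, then their product $\cL\cM=\{L_nM_n\}$ has degree $p+q$.
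\end{Definition}

No finiteness condition is placed on $\bigoplus M_n$. A submodule $M\subset S_p$ of finite colength has the multiplicity $e(M)=\lim_n N!\,\ell_R(S_{pn}/M^n)/n^N$. For a graded family $\cM$ of degree $p$ we put
$$
e(\cM)=\lim_{n\rightarrow\infty}\frac{e(M_n)}{n^N}\quad\mbox{and}\quad\be(\cM)=\frac{e(\cM)}{p^N}.
$$
The limit exists, by Section \ref{SecGen}. Let $V(S^i)$ be the set of divisorial valuations of the local ring of $S^i$ at its homogeneous maximal ideal, and let $V(S)$ be the disjoint union of these sets. For $\mu\in V(S)$ define
\begin{equation}\label{eqGam}
\gamma_\mu(\cM)=\inf_{n\ge1}\frac{\mu(M_n)}{pn}-\mu(S_1).
\end{equation}
For a graded family of ideals $\cI=\{I_n\}$ of $S^i_0$ we write $\mu(\cI)=\inf_n\mu(I_n)/n$.

\subsection{The Minkowski inequality and equality}

\begin{Theorem}\label{MainIneq}
Suppose that $R$ is a Noetherian local ring, that $S$ is a standard graded $R$-algebra with $\delta\ge1$, and that $\cL$ and $\cM$ are graded families in $S$ of degrees $p$ and $q$. Let $\lambda=\frac q{p+q}$. Then
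\begin{equation}\label{eqM}
\be(\cL\cM)^{\frac1\delta}\le(1-\lambda)\,\be(\cL)^{\frac1\delta}+\lambda\,\be(\cM)^{\frac1\delta}.
\end{equation}
For every such $S$, the statement becomes false if $\delta$ is replaced by a larger real number.
\end{Theorem}

\begin{Theorem}\label{MainEq}
Keep the assumptions of Theorem \ref{MainIneq}. If $\delta\ge2$, then equality holds in (\ref{eqM}) if and only if one of the following holds.
\begin{enumerate}
\item[1)] $\gamma_\mu(\cL)=\gamma_\mu(\cM)$ for all $\mu\in V(S)$.
\item[2)] There are real numbers $a,b\ge0$ and graded families $\cI(i)$ of ideals of finite colength in the rings $S^i_0$, with $\cI(i)$ trivial whenever $\dim S^i_0>\delta$, such that
$$
\gamma_\mu(\cL)=a\,\mu(\cI(i))\quad\mbox{and}\quad\gamma_\mu(\cM)=b\,\mu(\cI(i))
$$
for all $i$ and all $\mu\in V(S^i)$.
\end{enumerate}
If $\delta=1$, then equality holds if and only if there are real numbers $a_i$, with $a_i=0$ whenever $\dim S^i_0>1$, such that $\gamma_\mu(\cL)-\gamma_\mu(\cM)=a_i\,\mu(m_R)$ for all $i$ and all $\mu\in V(S^i)$.
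\end{Theorem}

For $S=R[t]$ we have $N=\delta=d$ and every graded family comes from ideals. Then (\ref{eqM}) is the usual inequality and Theorem \ref{MainEq} is Theorem \ref{TheoremC}. For the symmetric algebra of a free module, $\delta=d$ and $e$ is the Buchsbaum--Rim multiplicity. When $\delta<\dim S^i_0$ for all $i$, equality occurs only as in 1).

\subsection{Ideals which are not $m_R$-primary}
For ideals $I\subset K$ with $K/I$ of finite length, the Amao multiplicity is $e(I,K)=\lim_n d!\,\ell_R(K^n/I^n)/n^d$. Taking for $S$ the Rees algebra of $K$ gives the next statement.

\begin{Corollary}\label{CorAmao}
Suppose that $R$ is formally equidimensional and that $K$ is an ideal of positive height and analytic spread $s$. Let $\delta=d+1-s$, and let $I,J\subset K$ have finite colength in $K$. Then for all $a,b\in\ZZ_{>0}$,
$$
e(I^aJ^b,K^{a+b})^{\frac1\delta}\le(a+b)^{\frac{s-1}\delta}\left(a\,e(I,K)^{\frac1\delta}+b\,e(J,K)^{\frac1\delta}\right).
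$$
If $s\ge2$, then equality holds if and only if $\overline I=\overline J$.
\end{Corollary}

The epsilon multiplicity of Ulrich and Validashti \cite{UV} needs no auxiliary ideal $K$. It is
$$
\epsilon(I)=\lim_{n\rightarrow\infty}\frac{d!\,\ell_R((I^n:m_R^\infty)/I^n)}{n^d},
$$
where the limit exists for analytically unramified $R$ by \cite{C2}. The algebra $\bigoplus_n(I^n:m_R^\infty)$ need not be Noetherian, so Theorem \ref{MainIneq} does not apply to it. We prove the following by a second degeneration.

\begin{Theorem}\label{MainEps}
Suppose that $R$ is an excellent normal local domain of dimension $d\ge3$ and that $I$ and $J$ are nonzero proper ideals with $I:m_R^\infty=J:m_R^\infty$. Then for all $a,b\in\ZZ_{>0}$,
$$
\epsilon(I^aJ^b)^{\frac12}\le(a+b)^{\frac{d-2}2}\left(a\,\epsilon(I)^{\frac12}+b\,\epsilon(J)^{\frac12}\right),
$$
with equality if and only if $\overline I=\overline J$.
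\end{Theorem}

Section \ref{SecExample} shows that, in each dimension, $2$ is the largest exponent which is valid for all such pairs, and that the hypothesis on saturations cannot be dropped.

\section{An overview of the proof}

The associativity formula reduces Theorems \ref{MainIneq} and \ref{MainEq} to a normal graded domain $S$ over a complete local ring. There the multiplicity of $\cM$ is the volume of the complement of a convex set $\Delta(\cM)$ in a convex set $\Delta(S)$. We obtain this from the Okounkov body method of \cite{KK} and \cite{LM}, in the form developed by Cutkosky \cite{C1}, \cite{C3}. From the Rees theorem of \cite{BLQ} we deduce that the multiplicity depends only on the numbers $\gamma_\mu(\cM)$.

For $S=R[t]$ the set $\Delta(S)$ is a cone, and \cite{C3} applies the Brunn--Minkowski theorem. In general it is not a cone. However, if $\Delta(S)$ is fibered in translates of a $k$-dimensional cone, then the inequality holds with exponent $k$ (Lemma \ref{LemFib}). A fibration in half lines always exists, and this settles the exponent one. A fibration in cones of dimension $\dim S_0$ exists when $S$ is a polynomial ring.

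In Section \ref{SecDeg} we degenerate $S$ to a union of polynomial rings, by repeatedly taking initial forms along a generic linear form. Initial ideals were used for the Minkowski inequality in regular rings in \cite{Mus}. The coefficient rings which arise here all have dimension at least $\delta$, which gives (\ref{eqM}). The harder step is to carry the case of equality back through the degeneration. For this we use Izumi's theorem over a discrete valuation ring, and then descend an ideal by taking norms.

For the epsilon multiplicity we degenerate along a generic element of $m_R$ instead. This produces a fibration in quadrants.

\section{Notation}

We write $\NN$ for the nonnegative integers, $\QF(A)$ for the quotient field of a domain $A$, and $\overline I$ for the integral closure of an ideal. For a valuation $\mu$ and a finite module $M$, $\mu(M)$ is the least value of an element of $M$. The unit ideal counts as an ideal of finite colength, with multiplicity zero. The trivial family is $\{S_n\}$, or $\{S_0\}$ in the case of ideals. Lengths $\ell$ are taken over $R$ unless we say otherwise.

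The families $\cL$ and $\cM$ always have degrees $p$ and $q$ when they occur together, and $\lambda=\frac q{p+q}$. The infimum in (\ref{eqGam}) is a limit, so
\begin{equation}\label{eqGamProd}
\gamma_\mu(\cL\cM)=(1-\lambda)\gamma_\mu(\cL)+\lambda\gamma_\mu(\cM).
\end{equation}
We write $\gamma(\cM)$ for the function $\mu\mapsto\gamma_\mu(\cM)$. The inequality ``with exponent $\eta$'' is (\ref{eqM}) with $\eta$ in place of $\delta$.

\section{Preliminaries}

\subsection{Convex sets fibered in cones}
Let $C\subset\RR^k$ be a closed convex cone which has interior points and contains no line. If $K\subset C$ is closed and convex and $C\setminus K$ is bounded, then $K+C=K$. We put $\covol(K)=\Vol(C\setminus K)$ and $0K=C$. The next inequality is due to Khovanskii and Timorin \cite{KhT}. The statement with the case of equality is \cite[Theorem 1]{Sch}; see also \cite{MR}.

\begin{Theorem}\label{TheoremBM}
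Let $k\ge2$ and $0<\lambda<1$. For two such sets $K_0$ and $K_1$,
$$
\covol((1-\lambda)K_0+\lambda K_1)^{\frac1k}\le(1-\lambda)\covol(K_0)^{\frac1k}+\lambda\,\covol(K_1)^{\frac1k},
$$
with equality if and only if one of the sets is a nonnegative multiple of the other.
\end{Theorem}

For $k=1$ the two sides are always equal.

\begin{Lemma}\label{LemFib}
Let $\Delta\subset\RR^s\times\RR^k$ be a closed convex set with interior points, and let $\Omega$ be the interior of its projection to $\RR^s$. Suppose that the fiber of $\Delta$ over each $y\in\Omega$ is a translate $\sigma(y)+C$. Let $\Delta_0,\Delta_1,\Delta_\lambda$ be closed convex subsets of $\Delta$ with bounded complements, such that $(1-\lambda)\Delta_0+\lambda\Delta_1\subset\Delta_\lambda$. Put $V_i=\Vol(\Delta\setminus\Delta_i)$. Then
$$
V_\lambda^{\frac1k}\le(1-\lambda)V_0^{\frac1k}+\lambda V_1^{\frac1k}.
$$
If equality holds, then the following are true.
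\begin{enumerate}
\item[1)] If $k=1$, then $\Delta_0=\Delta_1+(0,a)$ for some $a\in\RR$.
\item[2)] If $k\ge2$ and $V_0>V_1$, then there is $K\subset C$ such that the fibers of $\Delta_0$ and $\Delta_1$ over every $y\in\Omega$ are $\sigma(y)+K$ and $\sigma(y)+cK$, where $c=(V_1/V_0)^{\frac1k}$.
\item[3)] If $V_0\ne V_1$, then $\Omega$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write the fiber of $\Delta_i$ as $\sigma(y)+K_i(y)$. Then $K_\lambda(y)\supset(1-\lambda)K_0(y)+\lambda K_1(y)$. The inequality follows from Theorem \ref{TheoremBM} and the triangle inequality in $L^k(\Omega)$.

Suppose that equality holds. Then $K_\lambda(y)=(1-\lambda)K_0(y)+\lambda K_1(y)$ for almost all $y$. In the situation of 2), equality in the triangle inequality and in Theorem \ref{TheoremBM} also gives $K_1(y)=cK_0(y)$ for almost all $y$.

Let $\xi$ be a linear form which is positive on $C\setminus\{0\}$, and put $\phi_i(y)=\min\{\xi(z)\mid(y,z)\in\Delta_i\}$. The functions $\phi_i$ and $\xi\circ\sigma$ are convex on $\Omega$, hence locally Lipschitz. So $\phi_\lambda=(1-\lambda)\phi_0+\lambda\phi_1$ on all of $\Omega$. For fixed $y$, the function
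$$
w\mapsto(1-\lambda)\phi_0(y+\lambda w)+\lambda\phi_1(y-(1-\lambda)w)
$$
is at least $\phi_\lambda(y)$, so it has a minimum at $w=0$. Hence $\nabla\phi_0=\nabla\phi_1$ almost everywhere, and $\phi_0-\phi_1$ is constant. This proves 1).

In 2), the functions $\psi_i=\phi_i-\xi\circ\sigma$ satisfy $\psi_1=c\psi_0$ with $c<1$, and $\psi_0-\psi_1$ is constant. So both are constant. The set $K_i(y)$ is determined by the numbers $\psi_i(y)$ as $\xi$ varies, which proves 2).

Finally, if $V_0>V_1$, then 1) or 2) shows that $K_0(y)\ne C$ for every $y\in\Omega$. Thus $\Omega$ lies in the projection of the bounded set $\Delta\setminus\Delta_0$.
\end{proof}

\subsection{An estimate for lengths}

\begin{Lemma}\label{LemGrowth}
Let $Q$ be a finite graded module of dimension at most $N\ge1$ over a finitely generated graded $R$-algebra whose degree zero part is finite over $R$. Then $\ell(Q_k/m_R^nQ_k)=O((n+k)^{N-1})$ for all $n$ and all large $k$.
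\end{Lemma}

\begin{proof}
The module $\bigoplus_{j,k}m_R^jQ_k/m_R^{j+1}Q_k$ has dimension at most $N$. It is finite over a polynomial ring over $R/m_R$ with variables of bidegree $(1,0)$ and of bidegrees $(0,a)$, $a>0$. By a prime filtration, it is enough to bound $\sum_{j<n}\dim G_{j,k}$ for a bigraded domain quotient $G$ of dimension at most $N$. If all variables of the second kind vanish in $G$, then the sum is zero for $k>0$. Otherwise multiplication by one of them gives $\dim G_{j,k}\le\dim G_{j,k+a(n-j)}$. The sum is then bounded by the Hilbert function of $G$ for the grading $aj+k$, evaluated at $an+k$.
\end{proof}

\subsection{Valuations}
A divisorial valuation of a Noetherian local domain $O$ of dimension $n\ge1$ is a $\QQ$-valued valuation of $\QF(O)$ which dominates $O$ and whose residue field has transcendence degree $n-1$ over $O/m_O$. Its value group is cyclic. We use the following known facts.

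\begin{enumerate}
\item[(V1)] Let $O\subset O'$ be a local inclusion with finite residue field extension and $\dim O'=\dim O+{\rm trdeg}_{\QF(O)}\QF(O')$. Then divisorial valuations of $O'$ restrict to divisorial valuations of $O$. This follows from Abhyankar's inequalities \cite[Section 6.6]{HS}.
\item[(V2)] If $O$ is analytically irreducible, then restriction is a bijection from the divisorial valuations of $\hat O$ to those of $O$, and their valuation rings in $\QF(O)$ are essentially of finite type over $O$ \cite[Section 9.3]{HS}.
\item[(V3)] (Izumi's theorem.) If $O$ is analytically irreducible and $\mu$ is divisorial, then there is a constant $C$ such that $\mu(h)\ge Cj$ implies $h\in m_O^j$, for $h\in O$ and $j\in\NN$. See \cite{R2} and the proof of \cite[Lemma 8.2]{C3}.
\item[(V4)] If $O$ is excellent and analytically irreducible and $\mu$ is divisorial, then there is a \emph{flag valuation over $\mu$}. By this we mean a valuation $\nu$ dominating $O$, with value group $\ZZ^n$ in some total order and residue field finite over $O/m_O$, such that $\mu=\pi\circ\nu$ for a linear form $\pi$, and $|\nu(h)|\le b\mu(h)$ for a constant $b$ and all nonzero $h\in O$. See \cite[Section 6 and the proof of Lemma 8.3]{C3}.
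\end{enumerate}

\section{Multiplicities on graded domains}\label{SecDom}

In Sections \ref{SecDom}--\ref{SecDeg} the ring $R$ is complete. We call a finitely generated graded $R$-algebra $S$ \emph{admissible} if it is a domain, it is a finite module over $R[S_1]$, and $S_1\ne0$ and $m_RS\ne0$. Then $S_0$ is a complete local domain. We put
$$
N+1=\dim S,\quad d(S)=\dim S_0,\quad\delta(S)=N+1-\dim S/m_RS,
$$
so that $1\le\delta(S)\le d(S)$. Let $\fn$ be the homogeneous maximal ideal of $S$. The completion of $S_\fn$ is the domain $\prod_nS_n$, so $S_\fn$ is analytically irreducible. Let $V(S)$ be the set of its divisorial valuations. Graded families and $\gamma_\mu$ are defined as in Subsection \ref{SubSecDef}. By integrality $\mu(S_n)=n\mu(S_1)$, so $\gamma_\mu\ge0$. Since $\bigoplus_nS_{pn}$ is finitely generated, for each graded family $\cM$ of degree $p$ there is an integer $c$ with
\begin{equation}\label{eqLin}
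m_R^{cn}S_{pn}\subset M_n\mbox{ for all }n.
\end{equation}

Let $F$ be the field of homogeneous fractions of degree zero, and let $0\ne x\in S_1$. Then $\QF(S)=F(x)$, and $F$ has transcendence degree $N-d(S)$ over $\QF(S_0)$. Each $\mu\in V(S)$ restricts to a divisorial valuation of $S_0$ by (V1). Conversely,
\begin{equation}\label{eqExt}
\begin{array}{c}
\mbox{a divisorial valuation of $S_0$ has extensions $\mu\in V(S)$}\\
\mbox{with $\mu(S_1)$ arbitrarily large.}
\end{array}
\end{equation}
Indeed, take the Gauss extension on a transcendence basis of $F$, extend it to $F$, and extend to $F(x)$ monomially with a large rational value on $x$.

\subsection{Multiplicities as volumes}
A \emph{graded series} is defined like a graded family, except that $S_{pn}/M_n$ is only required to be a torsion $S_0$-module. Fix a flag valuation $\nu$ over $\mu\in V(S)$. For a graded series $\cM$ of degree $p$, let $\Delta(\cM)$ be the closure of
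$$
\left\{\nu(h)/pn\mid n\ge1,\ 0\ne h\in M_n\right\},
$$
and let $\Delta(S)$ be this set for the trivial family. Taking products of powers of elements shows that $\Delta(\cM)$ is convex, that it is stable under adding $\RR_{\ge0}\nu(f)$ for $0\ne f\in S_0$, and that
$$
(1-\lambda)\Delta(\cL)+\lambda\Delta(\cM)\subset\Delta(\cL\cM).
$$
The minimum of $\pi$ on $\Delta(\cM)$ is $\gamma_\mu(\cM)+\mu(S_1)$.

Let $\Lambda=\nu(F^*)$. Its rank is at least $N$, because $\QF(S)=F(x)$. By Abhyankar's inequalities, $\nu(\QF(S_0)^*)$ has rank at most $d(S)$, and the rank of $\Lambda$ exceeds this by at most $N-d(S)$. So the two ranks are exactly $d(S)$ and $N$. All of the sets $\Delta(\cM)$ lie in the $N$-dimensional affine space $\nu(x)+\Lambda_\RR$, where we normalize volume by $\Lambda$.

\begin{Proposition}\label{PropVol}
There is a constant $\kappa>0$, depending only on $S$ and $\nu$, with the following property. Let $\cM\subset\cW$ be graded series of degree $p$ such that $W_n\cap m_R^{cn}S_{pn}\subset M_n$ for some $c$ and all $n$. Then $\Delta(\cM)$ has interior points, $\Delta(\cW)\setminus\Delta(\cM)$ is bounded, and
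$$
\lim_{n\rightarrow\infty}\frac{\ell(W_n/M_n)}{(pn)^N}=\kappa\,\Vol(\Delta(\cW)\setminus\Delta(\cM)).
$$
\end{Proposition}

\begin{proof}
For $\tau>0$ put $M_n^\tau=\{h\in M_n\mid\mu(h)>\tau pn\}$. We have $\fn^j\cap S_k\subset m_{S_0}^{j-k}S_k$ for $j\ge k$. So (V3) shows that $W_n^\tau=M_n^\tau$ for all $n\ge1$ once $\tau$ is large. Thus $\Delta(\cW)\setminus\Delta(\cM)$ lies in $\Delta(S)\cap\{\pi\le\tau\}$, which is bounded by (V4). It suffices to show that for large $\tau$,
\begin{equation}\label{eqCount}
\lim_{n\rightarrow\infty}\frac{\ell(M_n/M_n^\tau)}{(pn)^N}=\kappa\,\Vol(\Delta(\cM)\cap\{\pi\le\tau\}).
\end{equation}
Let $\Gamma\subset\Lambda\times\NN$ be the semigroup of pairs $(\nu(h)-pn\nu(x),n)$ with $h\in M_n$ and $\mu(h)\le\tau pn$, and let $\Gamma_n$ be its part of level $n$. Any finite subset of $F$ can be written with a common denominator so that all numerators and the denominator lie in one $M_n$. Also $M_1\ne0$. So $\Gamma$ generates $\Lambda\times\ZZ$ when $\tau$ is large. By \cite[Theorem 3.2]{C1} (see \cite{KK}, \cite{LM}), $\#\Gamma_n/(pn)^N$ tends to the volume in (\ref{eqCount}), and this volume is positive.

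Let $k'$ be the residue field of $\nu$ on $F$, and let $\kappa=[k':R/m_R]$. The filtration of $M_n/M_n^\tau$ by values of $\nu$ has one nonzero quotient for each element of $\Gamma_n$. Each quotient embeds in $k'$, so it has length at most $\kappa$. Writing lifts of a basis of $k'$ with a common denominator, we find an element of some $\Gamma_{n_0}$ whose quotient has length $\kappa$, again for $\tau$ large. Its sum with any element of $\Gamma$ has the same property. Hence $\kappa\,\#\Gamma_{n-n_0}\le\ell(M_n/M_n^\tau)\le\kappa\,\#\Gamma_n$, and (\ref{eqCount}) follows.
\end{proof}

For a graded family $\cM$ of degree $p$ in an admissible $S$, we may therefore define
\begin{equation}\label{eqVol}
\be(\cM)=\lim_{n\rightarrow\infty}\frac{N!\,\ell(S_{pn}/M_n)}{(pn)^N}=N!\,\kappa\,\Vol(\Delta(S)\setminus\Delta(\cM)).
\end{equation}
When $S$ is standard graded, this agrees with the definition in the introduction. To see this, let $\Delta_n$ be the convex set of the family $\{M_n^k\}_{k\in\NN}$. Then $\Delta_1\subset\Delta_n\subset\Delta(\cM)$. If $h\in M_m$ and $0\ne g\in M_1$, then $h^ig^j\in M_n$ for $n=im+j$ with $0\le j<m$, so $\nu(h)/pm$ is a limit of points of the sets $\Delta_n$. By convexity, each interior point of $\Delta(\cM)$ lies in $\Delta_n$ for all large $n$. Dominated convergence gives $e(M_n)/(pn)^N\rightarrow\be(\cM)$.

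\begin{Lemma}\label{LemNorm}
Let $G$ be a reduced graded $R$-algebra whose quotients by minimal primes are admissible of dimension $N+1$, and let $G^1,\ldots,G^k$ be their normalizations. Let $\cM$ be a graded family of degree $p$ in $G$, choose $c$ as in (\ref{eqLin}), and define graded families $\cM^i$ in $G^i$ by
$$
M^i_n=\sum_{l=0}^nm_R^{c(n-l)}M_l\,G^i_{p(n-l)}.
$$
Then $\gamma_\mu(\cM^i)=\gamma_\mu(\cM)$ for $\mu\in V(G^i)$, and $\lim_nN!\,\ell(G_{pn}/M_n)/(pn)^N=\sum_i\be(\cM^i)$.
\end{Lemma}

\begin{proof}
The first claim follows from (\ref{eqLin}), since $\mu(G^i_n)=n\mu(G_1)$. Put $\overline G=\prod G^i$ and $\overline M_n=\prod M^i_n$. By prime avoidance there are nonzerodivisors $f\in m_R$ and $g_0\in G_{pa}$ on $G$, for some $a>0$, with $g_0\overline G\subset G$. The element $g=f^{ca}g_0$ satisfies $g\overline M_n\subset M_{n+a}$. We obtain maps
$$
G_{pn}/M_n\rightarrow\overline G_{pn}/\overline M_n\stackrel{g}{\rightarrow}G_{p(n+a)}/M_{n+a}.
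$$
Both cokernels have length $O(n^{N-1})$, by Lemma \ref{LemGrowth} applied to $\overline G/G$ and $G/gG$. The second claim follows.
\end{proof}

\subsection{Rees's theorem for graded families}

\begin{Theorem}\label{TheoremRees}
Suppose that $S$ is admissible and $\gamma(\cL)\le\gamma(\cM)$. Then $\be(\cL)\le\be(\cM)$, with equality if and only if $\gamma(\cL)=\gamma(\cM)$.
\end{Theorem}

\begin{proof}
Passing to $\{L_{qn}\}$ and $\{M_{pn}\}$, we may assume that both families have the same degree $p$. Let $W_n=\sum_iL_iM_{n-i}$. The graded family $\cW$ contains $\cL$ and $\cM$, and $\gamma(\cW)=\gamma(\cL)$. We have $\be(\cW)\le\be(\cM)$. If equality holds, then $\Delta(\cW)=\Delta(\cM)$ for every flag valuation by (\ref{eqVol}), and so $\gamma(\cW)=\gamma(\cM)$. Thus it suffices to prove that $\be(\cL)=\be(\cW)$.

Choose $b$ such that $\fn^{bn}\cap S_{pn}\subset L_n$ for all $n$. Define filtrations by homogeneous $\fn$-primary ideals
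$$
\fa_n=\sum_{i\ge0}\fn^{b\max\{n-i,0\}}L_i\ \subset\ \fb_n=\sum_{i\ge0}\fn^{b\max\{n-i,0\}}W_i.
$$
Then $\fa_n\cap S_{pn}=L_n$ and $\fb_n\cap S_{pn}=W_n$. For each $\mu\in V(S)$, both $\inf\mu(\fa_n)/n$ and $\inf\mu(\fb_n)/n$ equal $\min\{b\mu(\fn),p(\gamma_\mu(\cL)+\mu(S_1))\}$. By \cite[Theorem 1.4]{BLQ}, nested filtrations of an analytically irreducible local ring with the same values at all divisorial valuations have the same multiplicity. Hence $\ell(\fb_n/\fa_n)=o(n^{N+1})$.

Put $\phi_\fa(n,k)=\ell(S_k/\fa_n\cap S_k)$, and define $\phi_\fb$ in the same way. Multiply by $x$, or by an element $f\in m_R^b$ which is nonzero in $S$, and apply Lemma \ref{LemGrowth} to $S/xS$ or $S/fS$. This shows that for either function, and for $pn\le k\le2pn$,
$$
\phi(n,k+1)\le\phi(n,k)+O(n^{N-1}),\qquad\phi(n+1,k)\le\phi(n,k)+O(n^{N-1}).
$$
Let $0<\theta<1$ and $n'=\lfloor(1+\theta)n\rfloor$. For $pn\le k\le pn'$ we obtain
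$$
\phi_\fb(n,k)\le\ell(S_{pn}/W_n)+C\theta n^N,\qquad\phi_\fa(n,k)\ge\ell(S_{pn'}/L_{n'})-C\theta n^N,
$$
with $C$ independent of $\theta$. If $\be(\cL)>\be(\cW)$, take $\theta$ small and sum the differences over these $k$. This bounds $\ell(\fb_n/\fa_n)$ below by a positive multiple of $n^{N+1}$, a contradiction.
\end{proof}

In particular, $\be(\cM)$ depends only on $\gamma(\cM)$, and $\be(\cM)=0$ if and only if $\gamma(\cM)=0$.

\subsection{Scalar families}
We call $\cM$ \emph{scalar} if there is a graded family $\cI$ of ideals of finite colength in $S_0$ such that $\gamma_\mu(\cM)=\mu(\cI)$ for all $\mu\in V(S)$. We then say that $\cM$ is given by $\cI$. We put $e(\cI)=\lim_nd!\,\ell(S_0/I_n)/n^d$, where $d=d(S)$. By (\ref{eqVol}) for $S_0[t]$, this limit exists and equals $\lim_ne(I_n)/n^d$, with lengths taken over $R$.

\begin{Lemma}\label{LemScalar}
Suppose that $\delta(S)=d(S)=d$. There is a constant $\theta(S)>0$ such that $\be(\cM)=\theta(S)e(\cI)$ whenever $\cM$ is given by $\cI$. If moreover $\gamma(\cW)=c\gamma(\cM)$ with $c\ge0$, then $\cW$ is scalar and $\be(\cW)=c^d\,\be(\cM)$.
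\end{Lemma}

\begin{proof}
By Theorem \ref{TheoremRees} we may take $\cM=\{I_nS_n\}$. Let $r=N+1-d$. Lift a homogeneous system of parameters of $S/m_RS$ to elements $x_1,\ldots,x_r$. Then $S$ is finite over $P=S_0[x_1,\ldots,x_r]$, and $P$ is a polynomial ring by a count of dimensions. Choose a graded free $P$-module $G\subset S$ and a nonzero $g\in P_a$ with $gS\subset G$. The maps $G\rightarrow S\stackrel{g}{\rightarrow}G$ have cokernels of dimension at most $N$. So Lemma \ref{LemGrowth} gives
$$
\ell(G_{n+a}/I_nG_{n+a})-O(n^{N-1})\le\ell(S_n/I_nS_n)\le\ell(G_n/I_nG_n)+O(n^{N-1}).
$$
Each $G_n$ is a free $S_0$-module, whose rank is that of $S_n$ up to $o(n^{r-1})$. The rank of $S_n$ is eventually a polynomial of degree $r-1$. This proves the formula. For the last claim, replace $I_n$ by $\sum_{m\ge n}I_m$, which does not change $\mu(\cI)$. Then $\cW$ is given by $\{I_{\lceil cn\rceil}\}$.
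\end{proof}

\section{The exponent one and monomial families}\label{SecTwo}

\begin{Proposition}\label{PropOne}
If $S$ is admissible, then $\be(\cL\cM)\le(1-\lambda)\be(\cL)+\lambda\be(\cM)$. Equality holds if and only if there is $a\in\RR$, with $a=0$ when $d(S)\ge2$, such that $\gamma_\mu(\cL)-\gamma_\mu(\cM)=a\mu(m_R)$ for all $\mu\in V(S)$.
\end{Proposition}

\begin{proof}
Fix $f\in m_R$ which is nonzero in $S$. Let $\nu$ be a flag valuation over $\mu$ and put $u=\nu(f)$. Since $\pi(u)>0$ and $\pi\ge0$ on $\Delta(S)$, the projection along $u$ fibers $\Delta(S)$ in half lines. Lemma \ref{LemFib} with $k=1$ gives the inequality. In the case of equality it gives $\Delta(\cL)=\Delta(\cM)+a_\mu u$ for some $a_\mu\in\RR$, and so
$$
\gamma_\mu(\cL)-\gamma_\mu(\cM)=a_\mu\,\mu(f).
$$

Suppose that $d(S)\ge2$. Then $\nu(f')$ is not proportional to $u$ for some $f'\in S_0$, so $\Omega$ is unbounded. By 3) of Lemma \ref{LemFib}, equality forces $\be(\cL)=\be(\cM)$, and then $a_\mu=0$. The converse follows from (\ref{eqGamProd}) and Theorem \ref{TheoremRees}.

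Suppose that $d(S)=1$. Then $\mathcal F=\{f^nS_n\}$ is a graded family and $\Delta(\mathcal F)=\Delta(S)+u$. Translating the convex set of a family by $au$ therefore adds $a\,\be(\mathcal F)$ to its multiplicity. So $a_\mu\be(\mathcal F)=\be(\cL)-\be(\cM)$, and $a_\mu$ does not depend on $\mu$. Neither does $\mu(f)/\mu(m_R)$, because $S_0$ has only one divisorial valuation up to scaling.

Conversely, suppose that $\gamma_\mu(\cL)=\gamma_\mu(\cM)+a\mu(f)$ for all $\mu$. By symmetry we may assume $a\ge0$. Then $\cL$ has the same function $\gamma$ as $\{f^{\lceil aqn\rceil}M_n\}$, whose convex set is $\Delta(\cM)+au$. Hence $\be(\cL)=\be(\cM)+a\,\be(\mathcal F)$. In the same way $\be(\cL\cM)=\be(\cM)+(1-\lambda)a\,\be(\mathcal F)$, and equality holds.
\end{proof}

Suppose that $S=A[T_1,\ldots,T_j]$, with variables of degree one. A family is \emph{$T$-homogeneous} if each of its modules is spanned by elements $aT^\alpha$ with $a\in A$.

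\begin{Proposition}\label{PropMon}
Suppose that $S=S_0[T_1,\ldots,T_j]$ with $d=d(S)\ge2$, and that $\cL$ and $\cM$ are $T$-homogeneous. Then the inequality holds with exponent $d$. If it is an equality and $\be(\cL)>\be(\cM)$, then $\cL$ and $\cM$ are scalar and $\gamma(\cM)=c\gamma(\cL)$, where $c=(\be(\cM)/\be(\cL))^{\frac1d}$.
\end{Proposition}

\begin{proof}
Let $v=\pi_0\circ\nu_0$ be a divisorial valuation of $S_0$, where $\nu_0$ is a flag valuation over $v$. Put
$$
\nu\Big(\sum f_\alpha T^\alpha\Big)=\min_\alpha(\alpha,\nu_0(f_\alpha)),
$$
where the pairs $(\alpha,z)$ are ordered first by $|\alpha|+\pi_0(z)$, then by $z$, and then lexicographically by $\alpha$. This is a flag valuation of $S_\fn$. We have $\Delta(S)=\Sigma\times C$, where $\Sigma$ is the standard simplex of dimension $j-1$ and $C\subset\RR^d$ is the closed cone generated by the values of $\nu_0$ on $S_0$. Lemma \ref{LemFib} gives the inequality. Under the further assumptions it gives $\Delta(\cL)=\Sigma\times K$ and $\Delta(\cM)=\Sigma\times cK$.

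Let $\theta_v$ be the minimum of $\pi_0$ on $K$. Letting $v$ vary, define
$$
I_n=\{f\in S_0\mid v(f)\ge n\theta_v\mbox{ for all }v\}.
$$
If $fT^\alpha\in L_n$, then $f\in I_{pn}$. So $L_n\subset I_{pn}S_{pn}$, and the ideals $I_n$ have finite colength. For $\mu\in V(S)$ with restriction $v$, it follows that $\gamma_\mu(\cL)\ge\mu(\cI)\ge\theta_v$.

Choose $l$ with $\mu(T_l)=\mu(S_1)$. Since $\Delta(\cL)=\Sigma\times K$, there are elements $fT^\alpha\in L_n$ with $\alpha/pn$ arbitrarily close to the $l$-th vertex of $\Sigma$ and $v(f)/pn$ arbitrarily close to $\theta_v$. Hence $\gamma_\mu(\cL)\le\theta_v$. Thus $\gamma_\mu(\cL)=\mu(\cI)=\theta_v$. The same argument applies to $\cM$, with $c\theta_v$ in place of $\theta_v$.
\end{proof}

\section{Degeneration along a generic linear form}\label{SecDeg}

\subsection{The construction}\label{SubSecCon}
Let $A$ be a normal admissible algebra with $A_0=R$. Let $S=A[T_1,\ldots,T_j]$ with $j\ge0$, and put $d=\dim R$ and $N+1=\dim S$. Choose generators $y_1,\ldots,y_m$ of $A_1$ and indeterminates $z_1,\ldots,z_m$. Let $R'$ be the completion of $R[z]_{m_RR[z]}$, and put
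$$
A'=A\otimes_RR',\quad S'=S\otimes_RR',\quad x=\sum z_ly_l\in A'_1.
$$
The maps $R\rightarrow R[z]\rightarrow R'$ are regular, so $A'$ is normal. Its idempotents lie in the local ring $R'$, so $A'$ is a domain. Dimensions and colengths are unchanged by this extension, where lengths after the extension are taken over $R'$.

Let $Q_1,\ldots,Q_k$ be the minimal primes of $xA'$, and let $B^i$ be the normalization of $A'/Q_i$. The associated graded ring of $S'$ along $x$ is
$$
G=(A'/xA')[T_1,\ldots,T_{j+1}],
$$
where $T_{j+1}$ is the initial form of $x$. Put $G^i=B^i[T_1,\ldots,T_{j+1}]$.

\begin{Lemma}\label{LemGen}
The ring $G$ is reduced. For each $i$ we have $\dim B^i/m_RB^i<\dim A/m_RA$, and $G^i$ is admissible over $R'$ of dimension $N+1$ with $\delta(G^i)\ge\delta(S)$.
\end{Lemma}

\begin{proof}
Reducedness ascends along regular maps, and $A[z]$ is normal. So it is enough to show that $A[z]/(x)$ is reduced at each minimal prime $Q$. If $y_l\notin Q$ for some $l$, this holds because $A[z]_{y_l}/(x)$ is a polynomial ring over $A_{y_l}$. Otherwise $Q=A_+A[z]$ and $A_+$ has height one. Then $A\otimes_R\QF(R)$ is a normal graded domain of dimension one with a nonzero linear form, so it is a polynomial ring $\QF(R)[y]$. Thus $x$ generates the maximal ideal of $A[z]_Q=\QF(R)(z)[y]_{(y)}$.

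The ring $A/m_RA$ has positive dimension, so none of its minimal primes contains all of the $y_l$. The minimal primes of $A'/m_RA'$ are extended from these, so $x$ lies in none of them. This gives the inequality for $B^i$. Since $\dim B^i=\dim A-1$, the statements about $G^i$ follow.
\end{proof}

Let $\cW$ be a $T$-homogeneous graded family in $S$. The $x$-adic filtration of each $S'_n$ is finite. So the initial forms of the elements of $W_n\otimes_RR'$ form a module $\ini(W_n)$ of the same colength in $G$. These modules are a $T$-homogeneous graded family in $G$. Let $\cW^i$ be the family in $G^i$ obtained from it by Lemma \ref{LemNorm}, which is again $T$-homogeneous. Then
\begin{equation}\label{eqSum}
\be(\cW)=\sum_i\be(\cW^i).
\end{equation}
For $T$-homogeneous $\cL$ and $\cM$ we have $\ini(L_n)\ini(M_n)\subset\ini(L_nM_n)$, and so $\gamma((\cL\cM)^i)\le\gamma(\cL^i\cM^i)$. By Theorem \ref{TheoremRees},
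\begin{equation}\label{eqProd}
\be(\cL\cM)\le\sum_i\be(\cL^i\cM^i).
\end{equation}

\subsection{Comparison of valuations}
Let $\mu\in V(S)$. Its Gauss extension is a divisorial valuation of $S[z]_{\fn S[z]}$. This ring has the same completion as $S'$ has at its homogeneous maximal ideal. So by (V2) we obtain $\mu_*\in V(S')$, and $\mu_*(x)=\mu(A_1)$. Let $v_*$ be the restriction of $\mu_*$ to $R'$. On $R[z]$ it is the minimum of $\mu$ on the coefficients.

\begin{Lemma}\label{LemComp}
Suppose that $Q_i\cap R'=0$, and let $w$ be any extension of $v_*$ to $B^i_0$. Then $w$ has an extension $\mu'\in V(G^i)$ such that $\gamma_\mu(\cW)\le\gamma_{\mu'}(\cW^i)$ for all $T$-homogeneous families $\cW$.
\end{Lemma}

\begin{proof}
Let $V\subset K'=\QF(R')$ be the valuation ring of $v_*$. It is an excellent discrete valuation ring by (V2). Let $O$ be the local ring of the graded $V$-algebra $VA'\subset A'\otimes_{R'}K'$ at its homogeneous maximal ideal. Since $A'$ is normal and $A'_0=R'$, the field $K'$ is algebraically closed in $\QF(A')$. Since $V$ is excellent, $\QF(\hat V)$ is separable over $K'$. Hence $A'\otimes_{R'}\QF(\hat V)$ is a domain, and so is $\hat O=\prod_n(VA'_n\otimes_V\hat V)$.

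By (V1), $\mu_*$ is divisorial on $A'$ and on $R'$. So on $\QF(A')$ its residue field has transcendence degree $\dim A'-d=\dim O-1$ over that of $V$, and it is a divisorial valuation of $O$. An element $a_0\in VA'_n\setminus m_VA'_n$ is not in $m_O^{n+1}$, and it is a unit if $n=0$. By (V3) there is a constant $C\ge\mu(A_1)$ such that $\mu_*(a_0)\le Cn$ for all such $a_0$.

By (\ref{eqExt}), extend $w$ to a divisorial valuation $\mu'$ of $B^i$ with $\mu'(B^i_1)\ge C$. (If $B^i=B^i_0$, take $w$ itself.) Write a nonzero $a\in A'_n$ as $fa_0$ with $f\in V$ and $a_0$ as above. Since $Q_i\cap R'=0$, the map $A'\rightarrow B^i$ extends to $VA'\rightarrow\QF(B^i)$. Therefore the image $\overline a$ of $a$ satisfies
$$
\mu'(\overline a)\ge v_*(f)+Cn\ge\mu_*(a).
$$

Extend $\mu'$ monomially to $G^i$, with $\mu'(T_l)=\mu(T_l)$ for $l\le j$ and $\mu'(T_{j+1})=\mu(A_1)$. Then $\mu'\in V(G^i)$ and $\mu'(G^i_1)=\mu(S_1)$. The image of $\ini(W_n)$ in $G^i$ is spanned by elements $\overline aT^\alpha T_{j+1}^l$ with $aT^\alpha x^l\in W_n\otimes_RR'$. Each of these has $\mu'$-value at least $\mu_*(aT^\alpha x^l)\ge\mu(W_n)$, which proves the lemma.
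\end{proof}

\begin{Lemma}\label{LemDesc}
Suppose that $\delta(S)=d$, that $\cW$ is $T$-homogeneous, and that all of the families $\cW^i$ are scalar. Then $\cW$ is scalar.
\end{Lemma}

\begin{proof}
We have $d\le\delta(G^i)\le\dim B^i_0\le d$ for each $i$. So $Q_i\cap R'=0$, and Lemma \ref{LemScalar} applies to $G^i$. Let $\cW^i$ be given by $\cJ(i)$, and define
$$
I_n=\{f\in R\mid\mu(f)\ge n\gamma_\mu(\cW)\mbox{ for all }\mu\in V(S)\}.
$$
These ideals have finite colength by (\ref{eqLin}). We claim that
\begin{equation}\label{eqClaim}
e(\cI B^i_0)\le e(\cJ(i))\mbox{ for all }i.
\end{equation}

Fix $i$ and $n$, and put $J=J(i)_n$ and $E=[\QF(B^i_0):K']$. Let $R''$ be the integral closure of $R'$ in a finite normal field extension of $K'$ containing $B^i_0$. There are $R'$-automorphisms $\sigma_1,\ldots,\sigma_E$ of $R''$, not necessarily distinct, such that the norm of $h\in B^i_0$ is $\prod_l\sigma_l(h)$. Let $J'\subset R'$ be generated by the norms of the elements of $J$, and let $J^*=\prod_l\sigma_l(JR'')$.

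The residue field of $R'$ is infinite, so $J$ is not a finite union of proper $R'$-submodules. Hence, for each valuation $u$ which is nonnegative on $R''$, some $h\in J$ satisfies $u(\sigma_lh)=u(\sigma_lJ)$ for all $l$. Thus $J'R''$ and $J^*$ have the same integral closure. The Minkowski inequality for ideals \cite{RS} gives
$$
e(J'R'')=e(J^*)\le E^de(JR'').
$$

Since $J'$ has finite colength, it is generated by polynomials in $R[z]$. Let $J''\subset R$ be generated by their coefficients, so that $J'\subset J''R'$. Let $\mu\in V(S)$, and let $u$ be an extension of $v_*$ to $R''$. Each $u\circ\sigma_l$ restricts to an extension $w_l$ of $v_*$ to $B^i_0$, and $w_l(\cJ(i))\ge\gamma_\mu(\cW)$ by Lemma \ref{LemComp}. Therefore
$$
\mu(J'')=v_*(J')=\sum_lw_l(J)\ge En\gamma_\mu(\cW).
$$
So $J''\subset I_{En}$, and $e(I_{En}R'')\le E^de(JR'')$. Multiplicities in $R''$ of ideals extended from $B^i_0$ are a fixed multiple of their multiplicities in $B^i_0$. Dividing by $(En)^d$ and letting $n\rightarrow\infty$ proves (\ref{eqClaim}).

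Now let $\mathcal U=\{I_nS_n\}$. Since $I_nG_n\subset\ini(I_nS_n)$, we have $\gamma_{\mu'}(\mathcal U^i)\le\mu'(\cI)$ for all $\mu'\in V(G^i)$. By (\ref{eqSum}), Theorem \ref{TheoremRees}, Lemma \ref{LemScalar} and (\ref{eqClaim}),
$$
\be(\mathcal U)\le\sum_i\theta(G^i)e(\cI B^i_0)\le\sum_i\theta(G^i)e(\cJ(i))=\be(\cW).
$$
On the other hand, $\gamma(\cW)\le\gamma(\mathcal U)$ by the definition of $\cI$. Theorem \ref{TheoremRees} now gives $\gamma(\cW)=\gamma(\mathcal U)$.
\end{proof}

\subsection{The Minkowski equality on normal graded domains}

\begin{Theorem}\label{TheoremDom}
Suppose that $S$ is normal and admissible and that $2\le\eta\le\delta(S)$. Then the inequality holds with exponent $\eta$. If it is an equality and $\be(\cL)>\be(\cM)$, then $d(S)=\eta$, the families $\cL$ and $\cM$ are scalar, and $\gamma(\cM)=c\gamma(\cL)$, where $c=(\be(\cM)/\be(\cL))^{\frac1\eta}$.
\end{Theorem}

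\begin{proof}
We prove all statements except the last formula for $T$-homogeneous families in $S=A[T_1,\ldots,T_j]$, by induction on $\dim A/m_RA$. The theorem is the case $j=0$. Replacing $R$ by $A_0$ multiplies all lengths by one constant, so we may assume that $R=A_0$. Put $d=d(S)$.

If $A=A_0$, apply Proposition \ref{PropMon}. For $\eta<d$, the weighted power mean of order $\frac1d$ is at most that of order $\frac1\eta$, and is strictly smaller for distinct numbers. This gives the claims.

Otherwise $A$ is admissible, and we use the construction of Subsection \ref{SubSecCon}. By Lemma \ref{LemGen} the induction hypothesis applies to each $G^i$. With (\ref{eqProd}), the triangle inequality in $\ell^\eta$, and (\ref{eqSum}), we obtain
\begin{align*}
\be(\cL\cM)&\le\sum_i\left((1-\lambda)\be(\cL^i)^{\frac1\eta}+\lambda\be(\cM^i)^{\frac1\eta}\right)^\eta\\
&\le\left((1-\lambda)\be(\cL)^{\frac1\eta}+\lambda\be(\cM)^{\frac1\eta}\right)^\eta.
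\end{align*}

Suppose that equality holds and $\be(\cL)>\be(\cM)$. Then equality holds on each $G^i$, and $\be(\cM^i)=c^\eta\,\be(\cL^i)$ for all $i$, with $c<1$. The prime $A'_+$ contains one of the $Q_i$, say $Q_1$. Then $Q_1\cap R'=0$ and $d(G^1)=d$. If $\be(\cL^1)=0$, then $\gamma(\cL^1)=0$, so $\gamma(\cL)=0$ by Lemma \ref{LemComp}. This is impossible, since $\be(\cL)>0$. So $\be(\cL^1)>\be(\cM^1)$, and induction gives $d=\eta$. In particular $\delta(S)=d$.

For each $i$, the families $\cL^i$ and $\cM^i$ are scalar. This follows by induction if $\be(\cL^i)>0$, and otherwise both functions $\gamma$ are zero. By Lemma \ref{LemDesc}, $\cL$ and $\cM$ are scalar, which completes the induction.

It remains to prove the last formula. Let $\cL$ and $\cM$ be given by $\cI$ and $\cJ$. The families $\{I_{pn}t^{pn}\}$ and $\{J_{qn}t^{qn}\}$ in $S_0[t]$ are also given by $\cI$ and $\cJ$. Their product and $\cL\cM$ are both given by
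$$
\{\,\{f\in S_0\mid v(f)\ge n((1-\lambda)v(\cI)+\lambda v(\cJ))\mbox{ for all divisorial }v\}\,\}_{n\in\NN},
$$
because the ideal of index $(p+q)n$ contains $I_{pn}J_{qn}$. By Lemma \ref{LemScalar}, equality holds for the two families in $S_0[t]$. Proposition \ref{PropMon} then gives $v(\cJ)=c\,v(\cI)$ for all $v$.
\end{proof}

\section{Graded algebras over arbitrary local rings}\label{SecGen}

We return to the notation of Subsection \ref{SubSecDef}. The rings $\hat S/P_i$ and $S^i$ are admissible over $\hat R$. For a submodule $M\subset S_p$ of finite colength, the limit $e(M)$ exists and satisfies the associativity formula $e(M)=\sum_im_i\,e(M^{(i)})$. Here $m_i$ is the length of $\hat S_{P_i}$ and $M^{(i)}$ is the module generated by $M$ in $\hat S/P_i$ (\cite[Section 5]{KT}, \cite{KR}). Apply this to each $M_n$, and use the remark after (\ref{eqVol}) and Lemma \ref{LemNorm}. We see that $e(\cM)$ exists and
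\begin{equation}\label{eqAss}
\be(\cM)=\sum_im_i\,\be(\cM^i),
\end{equation}
where $\cM^i$ is a graded family in $S^i$ with $\gamma_\mu(\cM^i)=\gamma_\mu(\cM)$ for $\mu\in V(S^i)$. By (\ref{eqGamProd}) and Theorem \ref{TheoremRees}, $\be((\cL\cM)^i)=\be(\cL^i\cM^i)$.

\begin{proof}[Proof of Theorem \ref{MainIneq}]
The inequality holds with exponent $\delta$ on each $S^i$, by Proposition \ref{PropOne} if $\delta=1$ and by Theorem \ref{TheoremDom} if $\delta\ge2$. Now (\ref{eqM}) follows from (\ref{eqAss}) and the triangle inequality in $\ell^\delta$.

For the last statement, take $\cL=\{S_{pn}\}$ and $\cM=\{m_R^nS_n\}$, so that $\lambda=\frac1{p+1}$. The inequality with exponent $\eta$ reads $\be(\cL\cM)\le\lambda^\eta\,\be(\cM)$. We show that $\be(\cL\cM)\ge\binom N\delta\lambda^\delta$, which contradicts it for $\eta>\delta$ and large $p$.

Choose $D=\hat S/P_i$ with $\delta(D)=\delta$, and a minimal prime $Q$ of $m_RD$ with $\dim D/Q=N+1-\delta$. The associated graded ring of $D_Q$ along $m_R$ has dimension $\delta$. So ${\rm gr}_{m_R}(D)$ has a bigraded domain quotient $H$ which has transcendence degree $\delta$ over $H_{0,*}=D/Q$. Since $H$ is generated by $H_{0,1}$ and $H_{1,0}$, there are $N+1-\delta$ elements of $H_{0,1}$ and $\delta$ elements of $H_{1,0}$ which together are algebraically independent over $R/m_R$. Counting monomials in them gives
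$$
\ell(D_k/m_R^nD_k)\ge\binom{n+\delta-1}{\delta}\binom{k+N-\delta}{N-\delta}.
$$
Taking $k=(p+1)n$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainEq}]
For $\delta=1$, use (\ref{eqAss}) and Proposition \ref{PropOne}. Assume that $\delta\ge2$. Condition 1) implies equality by Theorem \ref{TheoremRees}. Assume 2). If $\dim S^i_0>\delta$, then all three multiplicities on $S^i$ vanish. Otherwise $\delta(S^i)=d(S^i)=\delta$, and by Lemma \ref{LemScalar} the numbers $\be(\cL^i)$, $\be(\cM^i)$ and $\be(\cL^i\cM^i)$ are $a^\delta$, $b^\delta$ and $((1-\lambda)a+\lambda b)^\delta$ times $\theta(S^i)e(\cI(i))$. So equality holds.

Conversely, assume equality, with $\be(\cL)\ge\be(\cM)$. If $\be(\cL)=0$, then $\gamma(\cL)=\gamma(\cM)=0$. Otherwise equality holds on each $S^i$, and $\be(\cM^i)=c^\delta\,\be(\cL^i)$ for a constant $0\le c\le1$. If $c=1$, then $\cL^i$ and $\cM^i$ give equality in Proposition \ref{PropOne}. Since $d(S^i)\ge2$, condition 1) follows. If $c<1$, then Theorem \ref{TheoremDom} applies on each component with $\be(\cL^i)>0$, and $\gamma(\cL^i)=\gamma(\cM^i)=0$ on the others. This gives 2) with $a=1$ and $b=c$.
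\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAmao}]
Let $S=R[Kt]$. Its components are the normalized Rees algebras of $K$ over the rings $\hat R/P$, where $P$ runs over the minimal primes of $\hat R$. So $N=\dim S^i_0=d$. The analytic spread of $K$ is the maximum of its analytic spreads over these rings, so $\delta=d+1-s$. Take $\cL=\{(It)^{an}\}$ and $\cM=\{(Jt)^{bn}\}$. Then $\be(\cL)=e(I,K)$, $\be(\cM)=e(J,K)$ and $\be(\cL\cM)=e(I^aJ^b,K^{a+b})/(a+b)^d$, and (\ref{eqM}) is the stated inequality.

If $s\ge2$, then $\delta<d$, so by Theorem \ref{MainEq} equality means that $\gamma(\cL)=\gamma(\cM)$. By (\ref{eqExt}), this says that $v(I)=v(J)$ for all divisorial valuations $v$ of all of the rings $\hat R/P$. Equivalently, $I+m_R^n$ and $J+m_R^n$ have the same integral closure in each $\hat R/P$ for all $n$. Intersecting over $n$ \cite[Corollary 6.8.5]{HS}, this is equivalent to $\overline I=\overline J$.
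\end{proof}

\section{The epsilon multiplicity}

\begin{proof}[Proof of Theorem \ref{MainEps}]
Let $K=I+J$, $W_n=K^n:m_R^\infty$ and $\lambda=\frac b{a+b}$. The ideals $I$, $J$ and $K$ agree on the punctured spectrum, so $W_n$ is the saturation of each $I^iJ^{n-i}$. Put
$$
\epsilon_0=\epsilon(I),\quad\epsilon_1=\epsilon(J),\quad\epsilon_\lambda=\epsilon(I^aJ^b)/(a+b)^d.
$$
We must prove that $\epsilon_\lambda^{1/2}\le(1-\lambda)\epsilon_0^{1/2}+\lambda\epsilon_1^{1/2}$. With $\cL$ and $\cM$ as in the proof of Corollary \ref{CorAmao}, the numbers $\epsilon_0$, $\epsilon_1$ and $\epsilon_\lambda$ are obtained by adding $\epsilon(K)$ to $\be(\cL)$, $\be(\cM)$ and $\be(\cL\cM)$. That proof also shows that $\overline I=\overline J$ if and only if $\gamma(\cL)=\gamma(\cM)$, and in that case $\epsilon_0=\epsilon_1$. So when $\epsilon_0=\epsilon_1$, the theorem follows from Proposition \ref{PropOne}. It remains to prove strict inequality when $\epsilon_0\ne\epsilon_1$.

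Let $g_1,\ldots,g_m$ generate $m_R$, let $R'$ be the completion of $R[z]_{m_RR[z]}$, and put $f=\sum z_lg_l$. We extend all ideals to the normal domain $R'$, which preserves lengths and commutes with saturation. Since $m_R$ is not associated to $R/W_n$, we have $W_n:f=W_n$.

The ring $D=R'/fR'$ is a domain. Indeed, $R[z]_{g_l}/(f)$ is a polynomial ring over $R_{g_l}$, so $D$ is normal on its punctured spectrum. It has positive depth, since $R'$ has depth at least two, so it is reduced. As $d\ge3$, its punctured spectrum is connected, by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}. A connected normal scheme is irreducible, and the claim follows.

For an ideal $\fa$ of $R'$, let $\ini(\fa)$ be the ideal of $D[[T]]$ consisting of the series whose $i$-th coefficient lies in $(\fa:f^i)D$ for each $i$. This is the completed ideal of initial forms of $\fa$ along $f$. We have $\ini(\fa)\ini(\fb)\subset\ini(\fa\fb)$. If $\fa\subset\fb$ has finite colength, then $\ini(\fa)\subset\ini(\fb)$ has the same colength, by the Artin--Rees lemma. Moreover $\ini(W_n)=W_nD[[T]]$.

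Let $\fa$ be $I^a$, $J^b$ or $I^aJ^b$, and let $p$ be $a$, $b$ or $a+b$ accordingly. By Swanson's theorem on linear growth of primary decompositions \cite{Sw}, there is $c$ such that $(\fa^n:m_R^\infty)\cap m_R^{cn}\subset\fa^n$ for all $n$, both in $R'$ and for the extended ideals in $D$. The first statement gives $T^{cn}W_{pn}D\subset\ini(\fa^n)$. The second gives $W_{pn}D\cap m_D^{cn}\subset\fa^nD$. Therefore
$$
\ini(W_{pn})\cap(m_D,T)^{2cn}\subset\ini(\fa^n).
$$
So Proposition \ref{PropVol} applies to the graded series $\{\ini(\fa^n)t^{pn}\}\subset\{\ini(W_{pn})t^{pn}\}$ in the algebra $D[[T]][t]$ over $D[[T]]$.

Choose a flag valuation $\nu_0$ of $D$, and extend it monomially in $T$ and $t$ as in the proof of Proposition \ref{PropMon}. The convex set of the larger series is $\Delta=\Delta'\times\RR_{\ge0}$, where $\Delta'\subset\RR^{d-1}$ is the closure of $\{\nu_0(h)/n\mid0\ne h\in W_nD\}$. The three smaller series give sets $\Delta_0,\Delta_1,\Delta_\lambda$ with $(1-\lambda)\Delta_0+\lambda\Delta_1\subset\Delta_\lambda$. The volumes of their complements in $\Delta$ are a fixed multiple of $\epsilon_0,\epsilon_1,\epsilon_\lambda$.

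Let $u=\nu_0(h)$ for some nonzero $h\in m_D$. The projection along $u$ and the $T$-axis fibers $\Delta$ in translates of a quadrant, so Lemma \ref{LemFib} with $k=2$ gives the inequality. The values of $\nu_0$ on $D$ span $\RR^{d-1}$ and $d-1\ge2$, so the base $\Omega$ is unbounded. By 3) of that lemma, the inequality is strict.
\end{proof}

\section{An Example}\label{SecExample}

Let $R=k[[x_1,\ldots,x_d]]$ with $k$ a field and $d\ge3$. Let $I=K=(x_1,\ldots,x_{d-1})$ and $J=m_RK$. The analytic spread of $K$ is $d-1$, so $\delta=2$. The powers of $K$ are saturated, and $I^aJ^b=K^{a+b}\cap m_R^{a+2b}$. With $\lambda=\frac b{a+b}$, a count of monomials gives
\begin{align*}
\frac{\epsilon(I^aJ^b)}{(a+b)^d}=\frac{e(I^aJ^b,K^{a+b})}{(a+b)^d}
&=d(d-1)\int_1^{1+\lambda}s^{d-2}(1+\lambda-s)\,ds\\
&=(1+\lambda)^d-1-d\lambda.
\end{align*}
Since $\epsilon(I)=0$, an inequality with exponent $\eta$ would bound this by $\lambda^\eta\epsilon(J)$. Letting $\lambda\rightarrow0$ shows that $\eta\le2$. Thus the exponent in Theorem \ref{MainEps} cannot be raised in any dimension, and in particular the classical exponent $d$ fails.

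Finally, let $I=(x,y)$ and $J=(x,z)$ in $k[[x,y,z]]$. These ideals have different saturations, and $\epsilon(I)=\epsilon(J)=0$. The monomials $x^iy^jz^l$ with $i+j\ge n$, $i+l\ge n$ and $i+j+l<2n$ lie in the saturation $I^n\cap J^n$ of $(IJ)^n$, but not in $(IJ)^n$. Their number grows like $n^3$, so $\epsilon(IJ)>0$. Hence no inequality of Minkowski type holds for the epsilon multiplicities of arbitrary pairs of ideals.

\end{document}
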